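\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\BigO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Riesz property for multiple eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
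We give a short proof of the theorem of Mityagin and Siegl on the Riesz
property of spectral projections for locally form-subordinated perturbations
of self-adjoint operators with eigenvalues of any multiplicity. Integration
over circles of the size of the perturbation yields a square-sum estimate, and
continuation in the coupling constant turns it into the required similarity.
Completeness and stability of ranks need no separate proofs.
\end{abstract}

\maketitle

\section{Introduction}

Consider a self-adjoint operator $A$ in a complex Hilbert space $\cH$ with
\begin{equation}\label{A.sp}
\sigma(A)=\{\mu_k\}_{k\in\N},\qquad 0<\mu_1<\mu_2<\dots,\qquad \mu_k\to\infty .
\end{equation}
The orthogonal projection $P_k^0$ onto $\ker(A-\mu_k)$ may have any rank,
finite or infinite. We write
\[
r_k:=\tfrac12\min_{j\ne k}|\mu_k-\mu_j|,\qquad
a(f,g):=\langle A^{1/2}f,A^{1/2}g\rangle,\qquad \Dom(a):=\Dom(A^{1/2}).
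\]
The perturbation is a sesquilinear form $v$ on $\Dom(a)$, continuous in the
norm $\|A^{1/2}\cdot\|$.\footnote{Continuity is used tacitly in \cite{MS26},
where $v$ is expanded in the blocks \eqref{v.sub}. It is no restriction: by the
closed graph theorem it holds whenever $a+v$ is closed and sectorial on
$\Dom(a)$.} It is assumed to be locally subordinated,
\begin{equation}\label{v.sub}
|v(P_j^0f,P_k^0g)|\le\omega_j\omega_k\|P_j^0f\|\,\|P_k^0g\|,
\qquad j,k\in\N,\quad f,g\in\cH,
\end{equation}
with numbers $\omega_j\ge0$ such that
\begin{equation}\label{omega}
\sum_{j=1}^\infty\frac{\omega_j^2}{\mu_j}<\infty,\qquad
s_n:=\sum_{j\ne n}\frac{\omega_j^2}{|\mu_n-\mu_j|}\to0,\qquad
\frac{\omega_n^2}{r_n}\to0,\qquad n\to\infty.
\end{equation}

Let $T$ be the operator associated with $a+v$. Mityagin and Siegl
\cite[Prop.~2.2, Thm.~2.4]{MS26} proved that, for suitable $N$, $h_1$, $h_2$,
its spectrum is covered by the box and the disks
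\begin{equation}\label{Pi}
\begin{aligned}
\Pi_0&:=\{z\in\C: -h_1<\Re z<\mu_N+r_N,\ |\Im z|<h_2\},\\
\Pi_k&:=\{z\in\C:|z-\mu_k|<r_k\},\qquad k>N,
\end{aligned}
\end{equation}
and that the projections
\begin{equation}\label{proj}
S_0:=\frac1{2\pi\ii}\int_{\partial\Pi_0}(z-T)^{-1}\dd z,\qquad
P_k:=\frac1{2\pi\ii}\int_{\partial\Pi_k}(z-T)^{-1}\dd z,\quad k>N,
\end{equation}
have the Riesz property: one similarity transforms them into their unperturbed
counterparts. We reprove this under the same hypotheses in
Theorem~\ref{thm:main}. Section~\ref{sec:appl} recovers their applications to
the harmonic oscillator, the Landau Hamiltonian and the Laplacian on the sphere.

For the earlier theory of local subordination see
\cite{AM12a,AM12b,Sh10,Sh16,MS16,MS19,MS25}. The proof in \cite{MS26} expands
the resolvent in a Neumann series and bounds the contour integrals of each
term by the estimates of \cite[Lemmas~4.4--4.8]{MS25}. It then proves
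completeness by integrating over growing squares, following Motovilov and
Shkalikov \cite{MoSh17}, and concludes with an abstract criterion for
unconditional bases of subspaces. Stability of ranks is a further step. The
more recent paper \cite[Sec.~2.3]{MS26D}, on Dirac operators under a different
condition, avoids the Neumann series by estimating with
$\||z-A|^{-1/2}f\|^2$ on the contours. That argument uses a rate of decay for
the perturbation on the contours, which \eqref{omega} does not supply, and it
obtains completeness from a Schatten class property of the resolvent, which is
unavailable for infinite multiplicities.

Our proof rests on two observations.
\begin{enumerate}
\item The circle $\partial\Pi_n$ can be shrunk to a radius of order
$\omega_n^2$. When the contour integrals are summed, the coefficient of
$\|P_j^0f\|^2$ then involves $\sum_{n\ne j}\omega_n^2/|\mu_n-\mu_j|$, which is
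exactly $s_j$. No cancellation and no rate of decay are needed
(Lemma~\ref{lem:square}).
\item The resulting estimate is uniform along the path $a+tv$, $0\le t\le1$.
It shows that the systems of projections at nearby values of $t$ are
intertwined by an operator close to $I$. A finite product of these operators
is the similarity we seek.
\end{enumerate}

Several ingredients are borrowed. The resolvent factorization is standard
\cite[Sec.~VI.3]{Kato}, and the bound in Lemma~\ref{lem:res} appears in
\cite{MS26}. Localization in disks of radius of order $\omega_n^2$ is noted in
\cite[Rem.~2.3]{MS26}, although those disks are not used there as contours.
Summing squared resolvent norms over contours is the method of
\cite{MoSh17,MS26D}. Intertwining two systems of projections by the sum of
their products is the device of Kato \cite{Kato67}, applied to local
subordination in \cite{AM12a,AM12b}, and transporting projections along a
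parameter is classical \cite[Sec.~II.4]{Kato}. Our contribution is the
combination of (1) and (2). Section~\ref{sec:test} quotes only textbook facts
on sectorial forms and Riesz projections.

The next example, a variant of \cite[Ex.~1.1]{MS26}, covers all the
applications.

\begin{example}\label{ex:power}
Suppose that, for some $m\ge0$ and $c,\delta>0$,
\[
|\mu_n-\mu_j|\ge c\,j^m|n-j|\quad(n,j\in\N),\qquad
\omega_j^2=\BigO(j^{m-\delta}).
\]
Then \eqref{omega} holds. Indeed, $\mu_j\ge c\,j^m(j-1)$ and $r_j\ge c\,j^m/2$
give its first and third parts. Moreover,
$s_n\le C\sum_{j\ne n}j^{-\delta}|n-j|^{-1}$. For $\max\{1,1/\delta\}<q<\infty$
this is a convolution of a sequence in $\ell^q(\Z)$ with one in
$\ell^{q'}(\Z)$, so it tends to zero.
\end{example}

\section{The test for the Riesz property}\label{sec:test}

Conditions \eqref{A.sp}--\eqref{omega} are in force throughout this section.

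\subsection{The perturbed operators $T_t$}

For $z\in\rho(A)$ put
\[
K(z):=|z-A|^{-1/2},\qquad J(z):=(z-A)|z-A|^{-1},\qquad
b(z):=\sum_{j=1}^\infty\frac{\omega_j^2}{|z-\mu_j|}<\infty .
\]
The operator $J(z)$ is unitary. The operator $K(z)$ is bounded and
self-adjoint, and it maps $\cH$ isomorphically onto
$(\Dom(a),\|A^{1/2}\cdot\|)$. Define $B(z)$ by
$\langle B(z)f,g\rangle=v(K(z)f,K(z)g)$. We often omit the argument $z$.

\begin{lemma}\label{lem:res}
We have $\|B(z)\|\le b(z)$. For $t\in[0,1]$, the form $a+tv$ is closed and
sectorial, and so defines an m-sectorial operator $T_t$, with $T_0=A$ and
$T_1=T$. If $z\in\rho(A)$ and $b(z)<1$, then $z\in\rho(T_t)$ and
\begin{equation}\label{res}
(z-T_t)^{-1}=K(z)M_t(z)K(z),\qquad M_t(z):=(J(z)-tB(z))^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{v.sub} and the Cauchy--Schwarz inequality,
\[
|v(Kf,Kg)|\le
\sum_j\frac{\omega_j\|P_j^0f\|}{|z-\mu_j|^{1/2}}
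\sum_k\frac{\omega_k\|P_k^0g\|}{|z-\mu_k|^{1/2}}
\le b(z)\|f\|\|g\|.
\]
For $z=-\lambda<0$ this gives
$|v(u,u)|\le b(-\lambda)(a(u,u)+\lambda\|u\|^2)$ on $\Dom(a)$. Since
$b(-\lambda)\to0$ as $\lambda\to\infty$, the form $v$ has $a$-bound zero.
Hence $a+tv$ is closed and sectorial and defines $T_t$
\cite[Thms.~VI.1.33, VI.2.1]{Kato}. Next,
\[
z\langle Kf,Kg\rangle-(a+tv)(Kf,Kg)=\langle(J-tB)f,g\rangle,
\qquad f,g\in\cH.
\]
Thus $Kf$ lies in $\Dom(T_t)$ and solves $(z-T_t)Kf=y$ if and only if
$(J-tB)f=Ky$. If $b(z)<1$, then $J-tB$ is boundedly invertible, and
\eqref{res} follows.
\end{proof}

\subsection{Location of the spectrum}

If $\mu_n$ is an eigenvalue nearest to $z\in\rho(A)$, the triangle inequality
gives $|\mu_n-\mu_j|\le2|z-\mu_j|$ for all $j$. Hence, for any $c_j\ge0$,
\begin{equation}\label{near}
\sum_{j=1}^\infty\frac{c_j}{|z-\mu_j|}\le
\frac{c_n}{|z-\mu_n|}+2\sum_{j\ne n}\frac{c_j}{|\mu_n-\mu_j|}.
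\end{equation}
We use this twice, with $c_j=\omega_j^2$ and with $c_j=\|P_j^0f\|^2$. Set
\[
\varrho_n:=4\omega_n^2+2^{-n}r_n ;
\]
the second term serves only to make $\varrho_n$ positive. By \eqref{omega},
every sufficiently large $N$ satisfies
\begin{equation}\label{N}
s_n\le\tfrac18\quad\text{and}\quad\varrho_n<r_n\qquad\text{for all }n\ge N.
\end{equation}
Fix such an $N$. With $\cI:=\{0\}\cup\{n\in\N:n>N\}$, define
\[
D_0:=\Pi_0,\qquad D_n:=\{z:|z-\mu_n|<\varrho_n\}\quad(n>N),\qquad
\Omega:=\C\setminus\bigcup_{n\in\cI}D_n\subset\rho(A).
\]
The sets $D_n$ have pairwise disjoint closures, and $\partial D_n\subset\Omega$.

\begin{proposition}\label{prop:loc}
There is $h>0$ such that $b\le\frac12$ on $\Omega$ whenever $h_1,h_2\ge h$. In
particular, $\Omega\subset\rho(T_t)$ for all $t\in[0,1]$.
\end{proposition}

\begin{proof}
Let $z\in\Omega$ and $\Re z\ge\mu_N+r_N$. A nearest eigenvalue $\mu_n$ has
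$n\ge N$, and $|z-\mu_n|\ge\varrho_n$; for $n=N$ this holds because
$r_N>\varrho_N$. By \eqref{near}, $b(z)\le\frac14+2s_n\le\frac12$.

In the half-plane $\Re z<\mu_N+r_N$ we have $|z-\mu_j|\ge c\mu_j$ for all
$j>N$, where $c=1-(\mu_N+r_N)/\mu_{N+1}>0$. By dominated convergence, there is
$h>0$ such that $b(z)\le\frac12$ in this half-plane when $|z|\ge h$. If
$h_1,h_2\ge h$, this covers the rest of $\Omega$.
\end{proof}

\begin{remark}\label{rem:loc}
If $n>N$ and $z\in\sigma(T)\cap\Pi_n$ with $z\ne\mu_n$, then
$1\le b(z)\le\omega_n^2/|z-\mu_n|+2s_n$. Thus
$|z-\mu_n|\le\omega_n^2/(1-2s_n)$, which is the finer localization of
\cite[Rem.~2.3]{MS26}.
\end{remark}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $A$ and $v$ satisfy \eqref{A.sp}--\eqref{omega}. Let $N$ satisfy \eqref{N},
and let $h_1,h_2\ge h$ with $h$ from Proposition~\ref{prop:loc}. Then
$\sigma(T)\subset\Pi_0\cup\bigcup_{k>N}\Pi_k$, the projections \eqref{proj} are
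well defined, and there is a bounded operator $W$ with bounded inverse such that
\begin{equation}\label{similar}
S_0=W^{-1}\Big(\sum_{k=1}^NP_k^0\Big)W,\qquad P_k=W^{-1}P_k^0W,\quad k>N.
\end{equation}
In particular, these projections are disjoint and have the same ranks as the
unperturbed ones. They form a complete system, and
$f=S_0f+\sum_{k>N}P_kf$ unconditionally for every $f\in\cH$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

All contour integrals will be controlled by
\[
p_n(f):=\frac1{2\pi}\int_{\partial D_n}\|K(z)\|\,\|K(z)f\|\,|\dd z|,
\qquad n\in\cI,\quad f\in\cH.
\]

\begin{lemma}\label{lem:square}
There is $C>0$ such that $\sum_{n\in\cI}p_n(f)^2\le C\|f\|^2$ for all $f\in\cH$.
\end{lemma}

\begin{proof}
As $\partial D_0$ is a compact subset of $\rho(A)$, we have
$p_0(f)\le C_0\|f\|$. For $n>N$ and $z\in\partial D_n$, the nearest eigenvalue
is $\mu_n$, so $\|K(z)\|=\varrho_n^{-1/2}$. Applying \eqref{near} to
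$\|K(z)f\|^2=\sum_j\|P_j^0f\|^2/|z-\mu_j|$, we get
\[
p_n(f)^2\le\varrho_n\sup_{z\in\partial D_n}\|K(z)f\|^2
\le\|P_n^0f\|^2+2\sum_{j\ne n}\frac{\varrho_n}{|\mu_n-\mu_j|}\|P_j^0f\|^2 .
\]
Sum over $n>N$ and interchange the sums. Since $r_n\le\frac12|\mu_n-\mu_j|$ for
$n\ne j$,
\[
\sum_{n\ne j}\frac{\varrho_n}{|\mu_n-\mu_j|}\le4s_j+\frac12 .
\]
The sequence $\{s_j\}$ is bounded, so $C=C_0^2+2+8\sup_js_j$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:loc} gives the spectral inclusion and allows us to define
\[
Q_n(t):=\frac1{2\pi\ii}\int_{\partial D_n}(z-T_t)^{-1}\dd z,
\qquad n\in\cI,\quad t\in[0,1].
\]
These are Riesz projections of disjoint parts of $\sigma(T_t)$, so
$Q_m(t)Q_n(t)=\delta_{mn}Q_n(t)$. At $t=0$ they are $\sum_{k\le N}P_k^0$ and
$P_n^0$, $n>N$. At $t=1$ they are $S_0$ and $P_n$, $n>N$, because
$\overline{\Pi_n}\setminus D_n\subset\Omega$.

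On $\Omega$ we have $\|B\|\le\frac12$. Hence, for $s,t\in[0,1]$,
\[
\|M_s\|\le2,\qquad \|M_t-M_s\|=|t-s|\,\|M_tBM_s\|\le2|t-s| .
\]
Since $K=K^*$, formula \eqref{res} yields
\[
\|Q_n(s)f\|\le2p_n(f),\qquad \|(Q_n(t)-Q_n(s))^*g\|\le2|t-s|\,p_n(g).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:square},
\[
\sum_{n\in\cI}\big|\big\langle(Q_n(t)-Q_n(s))Q_n(s)f,g\big\rangle\big|
\le4C|t-s|\,\|f\|\|g\|.
\]
Therefore the series in
\[
U(t,s):=I+\sum_{n\in\cI}(Q_n(t)-Q_n(s))Q_n(s)
\]
converges in the weak operator topology, and $U(t,s)$ is boundedly invertible
when $4C|t-s|<1$.

Suppose that $\sum_nQ_n(s)=I$ strongly and $4C|t-s|<1$. Then
$U(t,s)=\sum_nQ_n(t)Q_n(s)$, whence
\[
Q_m(t)U(t,s)=Q_m(t)Q_m(s)=U(t,s)Q_m(s),\qquad m\in\cI .
\]
So $Q_m(t)=U(t,s)Q_m(s)U(t,s)^{-1}$ for all $m$, and in particular
$\sum_mQ_m(t)=I$ strongly as well.

By the spectral theorem, $\sum_nQ_n(0)=I$ strongly. Choose an integer $L>4C$
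and apply the preceding step successively to $(t,s)=(\frac lL,\frac{l-1}L)$,
$l=1,\dots,L$. We obtain \eqref{similar} with
\[
W^{-1}=U\big(1,\tfrac{L-1}L\big)\cdots
U\big(\tfrac2L,\tfrac1L\big)\,U\big(\tfrac1L,0\big).
\]
The remaining assertions hold for the unperturbed projections and are preserved
by similarity.
\end{proof}

\begin{remark}
The conclusion does not depend on our choice of the box. Suppose that the
spectral inclusion and the equalities of ranks hold for some other box, with
index $N'$ and a well-defined projection $S_0'$. Apply the theorem with $N>N'$
and $h_1,h_2$ large, so that $S_0=S_0'+\sum_{N'<k\le N}P_k$. After conjugation
by $W$, these finitely many summands split the range of $\sum_{k\le N}P_k^0$
into closed subspaces with the same dimensions as the unperturbed ones. Mapping
each isomorphically onto its counterpart gives \eqref{similar} for $N'$.
\end{remark}

\section{Applications to differential operators}\label{sec:appl}

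Let $V\in L^r$, $v(f,g)=\int Vf\overline g$ and $\frac1r+\frac2p=1$, and put
$\kappa_j:=\|P_j^0\|_{L^2\to L^p}$. As in \cite{MS26}, H\"older's inequality
gives \eqref{v.sub} with $\omega_j=\|V\|_{L^r}^{1/2}\kappa_j$. If $\{\kappa_j\}$
satisfies \eqref{omega}, then $v$ is also well defined and continuous on
$\Dom(a)$, because
\[
\|f\|_{L^p}\le\sum_j\kappa_j\|P_j^0f\|
\le\Big(\sum_j\frac{\kappa_j^2}{\mu_j}\Big)^{1/2}\|A^{1/2}f\| .
\]
It therefore suffices to insert the published bounds on $\kappa_j$ into
Example~\ref{ex:power}. The next four theorems are
\cite[Thms.~3.1--3.4]{MS26}. In each case Remark~\ref{rem:loc} gives disks of
radius $\BigO(\kappa_k^2)$.

\subsection{The harmonic oscillator}

\begin{theorem}
Let $d\ge2$ and $V\in L^r(\R^d)$ with $d/2<r<\infty$. Then the conclusions of
Theorem~\ref{thm:main} hold for $T=-\Delta+|x|^2+V$.
\end{theorem}

\begin{proof}
Here $\mu_k=2k-2+d$. By \cite[Cor.~3.2]{KT05},
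\[
\kappa_k^2=\BigO\big(k^{-\frac13(1-\frac d{2r})}\big)\ \text{ if }\
\tfrac d2<r<\tfrac{d+3}2,\qquad
\kappa_k^2=\BigO\big(k^{-\frac1{2r}}\big)\ \text{ if }\
\tfrac{d+3}2<r<\infty .
\]
Both exponents are negative, and H\"older's inequality gives a negative
exponent for $r=\frac{d+3}2$ too. Example~\ref{ex:power} applies with $m=0$.
\end{proof}

\subsection{The Landau Hamiltonian}

For even $d$, let $\mathbf A=\frac12(-y_1,x_1,\dots,-y_{d/2},x_{d/2})$ in the
coordinates $(x_1,y_1,\dots,x_{d/2},y_{d/2})$ of $\R^d$.

\begin{theorem}
Let $V\in L^r(\R^d)$ with $d/2<r<\infty$. Then the conclusions of
Theorem~\ref{thm:main} hold for $T=(-\ii\nabla+\mathbf A)^2+V$.
\end{theorem}

\begin{proof}
Now $\mu_k=2k-2+d/2$, and \cite[Thm.~1]{KR07} gives $\kappa_k^2=\BigO(k^\beta)$
with $\beta=\max\{-\frac1{2r},\frac d{2r}-1\}<0$. Again take $m=0$.
\end{proof}

\subsection{The Laplacian on the sphere}

Let $d\ge2$. To meet \eqref{A.sp} we take $A=1-\Delta_{\mathbb S^d}$; the shift
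does not change the projections. Then $\mu_k=1+(k-1)(k+d-2)$ and
\[
|\mu_n-\mu_j|=(n+j+d-3)|n-j|\ge j|n-j| .
\]
By Example~\ref{ex:power} with $m=1$, it is enough to have
$\kappa_k^2=\BigO(k^\beta)$ for some $\beta<1$.

\begin{theorem}
Let $V\in L^r(\mathbb S^d)$ with $d/2<r\le\infty$. Then the conclusions of
Theorem~\ref{thm:main} hold for $T=A+V$.
\end{theorem}

\begin{proof}
By \cite{So88}, $\kappa_k^2=\BigO(k^\beta)$ with
$\beta=\max\{\frac{d-1}{2r},\frac dr-1\}<1$.
\end{proof}

\begin{theorem}
Let $\Sigma\subset\mathbb S^d$ be a smooth compact hypersurface and
$V\in L^r(\Sigma)$ with $d-1<r\le\infty$. Then the conclusions of
Theorem~\ref{thm:main} hold for the perturbation of $A$ by
$v(f,g)=\int_\Sigma Vf\overline g\,\dd\sigma$.
\end{theorem}

\begin{proof}
The reduction above applies to traces on $\Sigma$, with
$\kappa_k=\|P_k^0\|_{L^2(\mathbb S^d)\to L^p(\Sigma)}$. By
\cite[Thm.~3]{BGT07}, $\kappa_k^2=\BigO(k^\beta)$ with
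$\beta=\max\{\frac12+\frac{d-2}{2r},\frac{d-1}r\}<1$, up to a factor $\log k$
when $r=d$. This factor is absorbed by slightly increasing $\beta$.
\end{proof}

\end{document}
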